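\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}\newcommand{\fu}{\mathfrak u}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Modular Symbols of Symmetric Pairs]
{Non-vanishing of Generalised Modular Symbols for Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

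\subjclass{Primary 11F75; Secondary 11F67, 22E40}

\begin{abstract}
Let $H$ be the fixed group of an involution of a semisimple group $G$ over
$\Q$. We give a criterion for the modular symbol of $H$ to be non-zero and to
generate an infinite dimensional Hecke module. It holds in every $\Q$-rank and
for every coefficient system, including the trivial one, and its proof needs no
information on the automorphic spectrum. It covers all inner involutions with
split fixed group of all split simple groups over totally real fields, and the
base change of every split simple group to a CM field.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple group over $\Q$, let $\sigma$ be a
$\Q$-automorphism of order two, and let $H$ be the identity component of its
fixed group. Write $\fg=\fh\oplus\fs$ for the decomposition of the Lie algebra
under $\sigma$. The fixed set $Y$ of $\sigma$ in the symmetric space $X$ of
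$G(\R)$ is the symmetric space of $H(\R)$. We orient $X$ and $Y$, and call their
dimensions $D$ and $d$.

\medskip
If $\Gamma\subset G(\Q)$ is a small enough congruence subgroup, then
$S(\Gamma)=\Gamma\bs X$ and $S_H(\Gamma)=(\Gamma\cap H)\bs Y$ are oriented
manifolds, and the map $S_H(\Gamma)\to S(\Gamma)$ is proper \cite{A}. Let $V$ be
a finite dimensional algebraic representation of $G(\C)$ and $v\neq0$ a vector
fixed by $H$. A closed $V^*$-valued $d$-form with compact support can be
evaluated on $v$ and integrated over $S_H(\Gamma)$. Poincar\'e duality turns this
functional into the {\bf generalised modular symbol}
\[ [S_H(\Gamma),v]\in H^{D-d}(S(\Gamma),V). \]
The main case is $V=\C$. The {\bf Hecke module} of the symbol is the span of its
$G(\Q)$-translates in the direct limit over all congruence subgroups. One would
like to know whether the symbol is non-zero. One would also like to know whether
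it is more than a class invariant under all Hecke translations, that is, whether
its Hecke module is infinite dimensional.

\medskip
For compact $S(\Gamma)$ there are two general methods. Millson and Raghunathan
\cite{MR}, and then Rohlfs and Schwermer \cite{RS}, intersect $S_H(\Gamma)$ with
a second cycle. Tong and Wang \cite{TW} form Poincar\'e series from the discrete
series of $G(\R)/H(\R)$. These converge when $V$ is large; for $V=\C$ one needs
instead an isolation property of the automorphic spectrum, as in \cite{BC}.

Much less is known for non-compact $S(\Gamma)$. Ash and Borel \cite{AB} proved
non-vanishing for Levi subgroups. Theta series handle certain cycles for
classical groups (see \cite{KM}, \cite{FM} and the survey \cite{GT}). Speh and
Venkataramana \cite{SV} gave a criterion in terms of compact duals, and applied
it to several classical pairs. Their criterion concerns the invariant part of the
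symbol, and they obtained infinite dimensionality for
$U(1,r)\subset U(1,q)$ with $r=q-1$ or $q-2$. One reason for the difficulty is
that for many pairs, such as $Sp_{2a}\times Sp_{2b}\subset Sp_{2a+2b}$, all cusp
forms have period zero \cite{AGR}.

\medskip
A {\bf Cartan subspace} is a maximal abelian subspace $\fa\subset\fs_\R$
consisting of semisimple elements. We call it {\bf elliptic} if it is the Lie
algebra of a compact torus. The existence of an elliptic Cartan subspace is the
rank condition under which Flensted-Jensen \cite{FJ} constructed discrete series
for $G(\R)/H(\R)$. Our criterion, proved in sections 2 and 3, is the following.

\begin{theorem}\label{main}
Suppose that $\fs_\R$ has an elliptic Cartan subspace whose centraliser $L$ in
$G$ is quasi-split over $\R$, and that $H$ has the same rank over $\Q$ as over
$\R$. Let $V$ and $v$ be arbitrary.

(1) The symbol $[S_H(\Gamma),v]$ is non-zero for all sufficiently small
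congruence subgroups $\Gamma$.

(2) If $G$ is simply connected, almost simple over $\Q$ and isotropic over $\Q$,
then the Hecke module of $[S_H(\Gamma),v]$ is infinite dimensional for all
sufficiently small $\Gamma$.
\end{theorem}

When $L$ is as small as possible, the proof gives the opposite of the vanishing
found in \cite{AGR}.

\begin{corollary}\label{cusp}
If $\fs_\R$ has an elliptic Cartan subspace whose centraliser is a compact torus,
then some cuspidal class in $H^d(S(\Gamma),V^*)$, for some congruence subgroup
$\Gamma$, has a non-zero period over $(S_H(\Gamma),v)$.
\end{corollary}

We say that a pair $(G,H)$ has {\bf large modular symbols} if the conclusions of
(1) and (2) both hold for all $V$ and $v$. Groups over number fields are viewed
over $\Q$ by restriction of scalars. In section 4 we prove the next two theorems.

\begin{theorem}\label{split}
Let $G$ be a split, simply connected, almost simple group over a totally real
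field. Let $H$ be the connected centraliser of an element of order two in a split
maximal torus of the adjoint group. Then $(G,H)$ has large modular symbols.
\end{theorem}

Every inner involution of every simple Lie algebra occurs here. The list contains
$Sp_{2a}\times Sp_{2b}\subset Sp_{2a+2b}$, where non-vanishing for $V=\C$ is due
to \cite{SV}, and the symmetric Levi subgroups, where it is due to \cite{AB}. For
the exceptional groups over $\Q$ we get infinite dimensional spaces of modular
symbols in the following degrees.
\[
\begin{array}{c|c|cc|cc|ccc|cc}
G&G_2&\multicolumn{2}{c|}{F_4}&\multicolumn{2}{c|}{E_6}&
\multicolumn{3}{c|}{E_7}&\multicolumn{2}{c}{E_8}\\ \hline
H^{\rm der}&A_1^2&B_4&C_3A_1&D_5&A_5A_1&E_6&D_6A_1&A_7&E_7A_1&D_8\\
D-d&4&8&14&16&20&27&32&35&56&64
\end{array}
\]

\begin{theorem}\label{galois}
Let $H$ be a split, simply connected, almost simple group over a totally real
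field $F$. Let $E$ be a totally imaginary quadratic extension of $F$, and let
$G=R_{E/F}H$. Then $(G,H)$ has large modular symbols.
\end{theorem}

For $H=SL_{2n+1}$ and $V=\C$ the non-vanishing is in \cite{SV}. For $H=SL_{2n}$
the class of the compact dual of $Y$ is zero, so the criterion of \cite{SV} gives
nothing.

Section 5 treats unitary and orthogonal groups. They are defined by diagonal
forms with entries $\pm1$, over an imaginary quadratic field and over $\Q$
respectively.

\begin{theorem}\label{classical}
Let $p=p_1+p_2\geq1$ and $q=q_1+q_2\geq1$, with $p_1\geq p_2\geq 0$,
$q_1\geq q_2\geq 0$ and $p_2+q_2\geq1$. Put $\delta=|(p_1-p_2)-(q_1-q_2)|$. The
following pairs have large modular symbols.

(1) $SU(p,q)$ and $S(U(p_1,q_1)\times U(p_2,q_2))$, if $\delta\leq1$.

(2) $\Spin(p,q)$ and the connected subgroup lying over
$SO(p_1,q_1)\times SO(p_2,q_2)$, if $\delta\leq2$ and $p+q\geq5$.

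(3) $SU(g,g)$ and $Sp_{2g}$, if $g\geq2$.

(4) $SU(1,q)$ and $S(U(1,r)\times U(q-r))$, if $q/2\leq r<q$.
\end{theorem}

The proof of Theorem \ref{main} has two steps. A split torus of $L$ picks out a
face of the boundary of $S(\Gamma)$. On this face the symbol becomes a sum of
symbols, with new coefficients, for a Levi subgroup. These have half the
dimension of the locally symmetric space of the Levi subgroup, and we intersect
them with a generic translate. A congruence character disposes of the points at
infinity, and a computation in a Clifford algebra shows that all the
intersections have the same sign.

A boundary reduction of this kind was found by Funke and Millson \cite{FM} for
the theta classes of orthogonal groups. The control of signs by congruences goes
back to \cite{MR} and \cite{RS}, and cycles in generic position are used in
\cite{AN}. The congruence character is of the kind used by Howe \cite{Ho} to
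construct supercuspidal representations; compare also \cite{PS}.

We have not been able to remove the hypothesis that $L$ is quasi-split, apart
from the rank one situation of Theorem \ref{classical}(4). Nor is the criterion
necessary: the pair $Sp_{2n}\subset SL_{2n}$ over a totally imaginary field,
treated in \cite{SV}, has no elliptic Cartan subspace.

\section{A cohomology class with positive periods}

We write $\A_f$ for the finite adeles of $\Q$, and begin with a lemma that turns
congruences into information at the real place.

\begin{lemma}\label{real}
Let $\pi:\widetilde O\to O$ be a finite \'etale map of affine varieties over
$\Q$, and let $a\in O(\Q)$ be the image of a rational point. There is a
neighbourhood $U$ of $a$ in $O(\A_f)$ with the following property. If
$g\in O(\Q)$ and $u\in U$, and if $\pi^{-1}(g)\simeq\pi^{-1}(u_r)$ over $\Q_r$
for every prime $r$, then $\pi^{-1}(g)$ has a real point.
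\end{lemma}

\begin{proof}
Extend $\pi$ to a finite \'etale map over some $\Z[1/\nu]$ over which $a$ is
integral, and require $u_r$ to be integral for $r\nmid\nu$. Then $\pi^{-1}(g)$ is
unramified outside $\nu$ and of bounded degree. By Hermite's theorem it belongs
to a finite list of \'etale $\Q$-schemes. Suppose a member of the list has no
real point. By Chebotarev's theorem there is a prime $r$ whose Frobenius acts on
it as complex conjugation, and then it has no $\Q_r$-point. At these finitely
many primes, shrink $U$ into the open set $\pi(\widetilde O(\Q_r))$.
\end{proof}

For a connected reductive $\Q$-group $R$, let $\widehat R$ be the product of the
connected centre of $R$ and the simply connected cover $R^{\rm sc}$ of its
derived group. We map it onto $R$ by $(z,h)\mapsto z^2h$. The real points of
$\widehat R$ go into the identity component $R(\R)^0$. Lemma \ref{real} therefore
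gives the known fact that small congruence subgroups of $R(\Q)$ lie in
$R(\R)^0$. Note also that on $\widehat R(\C)$ every character of $R$ has a square
root, and every orthogonal representation of $R$ lifts to the spin group.

\subsection{Notation}\label{notation}
In this section $M$ is a connected reductive $\Q$-group with centre $Z$ and with
a $\Q$-involution $\sigma$. Let $H_M$ be the identity component of the fixed
group, and write $\fm=\fh_M\oplus\fs_M$. For a $\sigma$-stable torus $T$, let
$T_+$ and $T_-$ be the largest subtori on which $\sigma$ is the identity and the
inversion. Let $X_M$ be the symmetric space of the adjoint group of $M$, and let
$Y_M$ be the fixed set of $\sigma$ in it. We orient $Y_M$ and its normal bundle.
We assume that the following are given.

\smallskip
(a) An element $x\in\fs_M(\Q)$ whose centraliser is a maximal torus $T$ such that
$T/Z$ and $T_-$ are anisotropic over $\R$.

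(b) An algebraic representation $W$ of $M(\C)$, and a vector $w\neq0$ on which
$H_M$ acts by a character $\chi$ defined over $\Q$.

(c) A central $\Q$-isogeny $J\to H_M$, with $J$ connected, such that every
cocharacter $\mu$ of a maximal torus of $J_\C$ satisfies
\[ \langle\chi,\mu\rangle\equiv\sum_{\alpha>0}\langle\alpha,\mu\rangle \pmod 2, \]
where the sum is over the positive roots of $J$.
\smallskip

Let $\Gamma_1\subset M(\Q)$ be arithmetic. Let $\eta$ be a closed
$\Gamma_1$-invariant $W^*$-valued form on $X_M$, of degree $\dim Y_M$, with
compact support modulo $\Gamma_1$. For $m\in M(\Q)$ put
\[ \per(\eta,m)=\int_{\Delta\bs mY_M}\langle mw,\eta\rangle . \]
Here $mY_M$ has the transported orientation, and $\Delta$ is any small enough
arithmetic subgroup of $mH_Mm^{-1}$. The period is well defined up to a positive
factor. The aim of this section is the following result.

\begin{proposition}\label{positive}
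There are a compact open subgroup $K_1\subset M(\A_f)$ and a form $\eta$ as
above, for $\Gamma_1=M(\Q)\cap K_1$, such that $\per(\eta,1)>0$ and
\[ \per(\eta,m)\geq0\quad\text{for all } m\in M(\Q)\cap K_1J(\A_f). \]
\end{proposition}

\subsection{A generic translate}
Choose a Cartan involution $\theta$ of $M$ which commutes with $\sigma$ and
preserves $T$. Let $K_\infty\subset M(\R)$ be its fixed group, $M_u\subset M(\C)$
the corresponding compact form, and $o\in Y_M$ the corresponding point. Complex
conjugation acts on $M_u$ as $\theta$. We also write $\theta$ for complex
conjugation on the compact forms $J_u$ and $\widehat J_u$ which lie over
$H_M(\C)\cap M_u$.

We may suppose that $w$ generates $W$. Choose $w^*\in W^*$ on which $H_M$ acts by
$\chi^{-1}$, with $\langle w,w^*\rangle\neq0$. No root of $T$ is trivial on
$T_-$, because $x\in\Lie T_-$ is regular. Since $T_-(\Q)$ is Zariski dense, we
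can fix $a\in T_-(\Q)$ such that
\[ \alpha(a)^2\neq1\ \text{ for all roots }\alpha,\qquad
\langle aw,w^*\rangle\neq0 . \]
By (a), $a$ lies in $K_\infty$.

Let $E_1$ and $E_2$ be the $(+1)$- and $(-1)$-eigenspaces of $\sigma$ on the
derived algebra of $\Lie M_u$. They are Euclidean spaces. The $(-1)$-eigenspaces
$E_1^-$ and $E_2^-$ of $\theta$ are, up to a factor $i$, the tangent and normal
spaces of $Y_M$ at $o$, so they are oriented. Let $E_j'\subset E_j$ be the
subspace orthogonal to $\Lie T$. It contains $E_j^-$, by (a). For $g\in M_u$ let
\[ \Phi_g:E_1\to E_2 \]
be $\Ad(g)$ followed by the orthogonal projection. We have
$\Phi_a=\frac12(\Ad a-\Ad a^{-1})$. This is an isomorphism $E_1'\to E_2'$
commuting with $\theta$ and with the compact form of $T_+$. In particular it maps
$E_1^-$ onto $E_2^-$. So $Y_M$ has half the dimension of $X_M$, and $aY_M$ meets
it transversally at $o$.

If $g\in M(\R)$ and $gY_M$ meets $Y_M$ transversally, then by convexity they meet
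in one point. Let $\epsilon(g)=\pm1$ compare the orientation of $gY_M$ with the
normal orientation of $Y_M$ there, and put
\[ I(g)=\epsilon(g)\,\langle gw,w^*\rangle . \]
For $g\in K_\infty$, $\epsilon(g)$ is the sign of the determinant of
$\Phi_g:E_1^-\to E_2^-$. We scale $w^*$ so that $I(a)>0$. Finally, let $O$ be the
variety $H_M\,a\,H_M$.

\begin{lemma}\label{sign}
The variety $O$ is closed in $M$. There is a compact open subgroup
$K\subset M(\A_f)$ with the following property. If
$g\in M(\Q)\cap aKJ(\A_f)$ and $gY_M$ meets $Y_M$, then $g\in O$, the
intersection is transversal, and $I(g)>0$.
\end{lemma}

\begin{proof}
{\it Step 1: $g$ lies in $O$.} Let $\widehat J\times J$ act on $M$ by
$g\mapsto h_1gh_2^{-1}$. Embed $M(\C)$ in some $SL_n(\C)$ so that $M_u$ is
unitary. The Hilbert--Schmidt norm on $SL_n(\C)$ is smallest at the unitary
matrices. So the theorem of Kempf and Ness \cite{KN} applies to every $k\in M_u$.
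It says that the orbit of $k$ is closed, that this orbit meets $M_u$ in a single
orbit of $\widehat J_u\times J_u$, and that every component of the stabiliser of
$k$ meets $\widehat J_u\times J_u$. In particular $O$ is closed.

Suppose that $gY_M$ meets $Y_M$. The $\R$-split part of $Z$ lies in $H_M$, so
\begin{equation}\label{cartan}
g\in H_M(\R)^0\,K_\infty\,H_M(\R)^0 .
\end{equation}
Let $f_1,\dots,f_s$ generate the ring of invariant regular functions on $M$ over
$\Q$. They are bounded on the set \eqref{cartan}. Given an integer $\nu$, we can
take $K$ so small that $f_i(g)\in f_i(a)+\nu\Z$ for all rational
$g\in aKJ(\A_f)$. For large $\nu$ this forces $f_i(g)=f_i(a)$ for all $i$. The
orbits of $g$ and $a$ are both closed, and invariants separate closed orbits.
Hence $g\in O$.

{\it Step 2: $g$ lifts to a real point of a covering of $O$.} Let
$\widehat T_+\subset\widehat J$ be the torus lying over $T_+$. If $y\in\fh_M$,
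then $\Ad(a)y\in\fh_M$ exactly when $a^2$ fixes $y$, that is, when
$y\in\Lie T_+$. So the identity component of the stabiliser of $a$ is the
diagonal image of $\widehat T_+$, and
\[ \pi:\widetilde O=(\widehat J\times J)/\widehat T_+\longrightarrow O \]
is finite and \'etale. Write $g=uj$ with $u\in aK$ and $j\in J(\A_f)$. Then
$u\in O(\A_f)$, and $j$ identifies the fibres over $g$ and over $u$ at every
prime. By Lemma \ref{real}, if $K$ is small then $\pi^{-1}(g)$ has a real point.

{\it Step 3: the sign.} It remains to show that transversality and $I(g)>0$ hold
for every real $g\in O$ which satisfies \eqref{cartan} and lifts to a real point.
These conditions are unchanged when $g$ is multiplied by $H_M(\R)^0$ on either
side, so we may assume that $g\in K_\infty$. By Step 1 the real point is
represented by a pair in $\widehat J_u\times J_u$. Lift its second entry to
$\widehat J_u$. We obtain $h_1,h_2\in\widehat J_u$ with
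\begin{equation}\label{cocycle}
g=h_1ah_2^{-1},\qquad\theta(h_1)=h_1z,\qquad\theta(h_2)=h_2z\kappa ,
\end{equation}
where $z$ is in the compact form of $\widehat T_+$ and $\kappa$ is in the kernel
of $\widehat J\to J$.

Put $B_1=\Ad(h_2)^{-1}E_1^-$ and $B_2=\Ad(h_1)^{-1}E_2^-$, with the transported
orientations. By \eqref{cocycle}, $B_j$ is the $(-1)$-eigenspace of
$\Ad(z)\theta$ on $E_j$. Hence $B_j\subset E_j'$, and $\Phi_a$ maps $B_1$
isomorphically onto $B_2$. Since $\Phi_g=\Ad(h_1)\Phi_a\Ad(h_2)^{-1}$, the
intersection is transversal, and $\epsilon(g)$ is the sign of
$\Phi_a:B_1\to B_2$. In computing $\epsilon(g)$ and $\epsilon(a)$ we may replace
$\Phi_a$ by the isometry $\Psi:E_1'\to E_2'$ in its polar decomposition, because
the positive factor commutes with $\theta$ and $\Ad(z)$.

Let $s_j:\widehat J_u\to\Spin(E_j)$ lift the adjoint action. The {\it volume
element} of an oriented subspace of $E_j$ is the product, in the Clifford
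algebra, of an oriented orthonormal basis. Let $\omega_j$ be the volume element
of $E_j^-$. Conjugation by $\omega_j$ acts on $E_j$ as $\pm\theta$. As
$\widehat J_u$ is connected, it follows that
$\omega_js_j(h)\omega_j^{-1}=s_j(\theta h)$, and so
\[ s_j(h)^{-1}\omega_js_j(h)=s_j(h^{-1}\theta h)\,\omega_j . \]
Thus the volume elements of $B_1$ and $B_2$ are $s_1(\kappa)s_1(z)\omega_1$ and
$s_2(z)\omega_2$, where $s_1(\kappa)=\pm1$. Now $\Psi$ induces an isomorphism of
the Clifford algebras of $E_1'$ and $E_2'$ which takes $\omega_1$ to
$\epsilon(a)\omega_2$. It also takes $s_1(z)$ to $s_2(z)$. Indeed, the compact
form of $\widehat T_+$ is connected, commutes with $\Psi$, and acts trivially on
the complement of $E_j'$. Therefore
\[ \epsilon(g)=s_1(\kappa)\,\epsilon(a). \]

Let $\rho$ be the square root of $\chi$ on $\widehat J$. Since $\chi$ is defined
over $\R$, we have $\rho\circ\theta=\rho^{-1}$ on $\widehat J_u$. Applying $\rho$
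to \eqref{cocycle} gives $\chi(h_1)^{-1}=\rho(z)$ and
$\chi(h_2)^{-1}=\rho(z)\rho(\kappa)$. Hence
\[ \langle gw,w^*\rangle=\chi(h_1)\chi(h_2)^{-1}\langle aw,w^*\rangle
=\rho(\kappa)\langle aw,w^*\rangle . \]
Finally, $\kappa$ is the end point of the lift of a loop in $J_u$, which we may
take to be a cocharacter $\mu$. Then $\rho(\kappa)=(-1)^{\langle\chi,\mu\rangle}$
and $s_1(\kappa)=(-1)^{\sum_{\alpha>0}\langle\alpha,\mu\rangle}$. These signs
agree by (c), so $I(g)=I(a)>0$.
\end{proof}

\subsection{The points at infinity}
Choose a prime $p$, unramified in the splitting field of $T$, whose Frobenius is
a complex conjugation. Then $T/Z$ and $T_-$ are anisotropic over $\Q_p$.

\begin{lemma}\label{character}
There are arbitrarily small compact open subgroups $K_p\subset M(\Q_p)$, stable
under $\sigma$ and $\Int(a)$, with a continuous character $\psi$ such that:

(1) $\psi=1$ on $K_p\cap a^{-1}O$;

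(2) $\psi$ is non-trivial on $K_p\cap N'$, for the unipotent radical $N'$ of
every proper parabolic $\Q_p$-subgroup of $M$;

(3) $K_pa^2$ meets no proper parabolic $\Q_p$-subgroup.
\end{lemma}

\begin{proof}
Take a lattice $\Lambda\subset\fm(\Q_p)$ stable under $\sigma$ and under the
compact group $T_-(\Q_p)$. Put $K_p=\exp(p^n\Lambda)$, with $n$ large.

A semisimple element of a proper parabolic subgroup, or of its Lie algebra, is
centralised by a non-central split torus. The connected centralisers of $a^2$ and
$x$ are both $T$, so neither lies in a proper parabolic. The union of the proper
parabolic subgroups is closed, since flag varieties are compact. This gives (3).

Let $(\ ,\ )$ be a non-degenerate symmetric form on $\fm$ invariant under $M$ and
$\sigma$. We have just seen that $(x,\Lie N')\neq0$ for every $N'$. By
compactness there is an integer $c$ such that
$(x,\Lambda\cap\Lie N')\not\subset p^c\Z_p$ for all $N'$. Let $e$ be a character
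of $\Q_p$ with kernel $\Z_p$, and put
\[ \psi(k)=e\bigl(p^{-n-c}(x,\log k)\bigr). \]
For large $n$ this is a character, by the Campbell--Hausdorff formula, and it
satisfies (2). The variety $a^{-1}O$ is smooth, and its tangent space
$\Ad(a^{-1})\fh_M+\fh_M$ at $1$ is orthogonal to $x$. So on $K_p\cap a^{-1}O$ the
valuation of $(x,\log k)$ is at least $2n$ minus a constant. This gives (1).
\end{proof}

\subsection{Proof of Proposition \ref{positive}}\label{proofpositive}
Shrink the group $K$ of Lemma \ref{sign} to a product $K_pK^p$, with $K_p$ as in
Lemma \ref{character}. We may assume that $\Gamma_0=M(\Q)\cap K$ is neat, and
that $\Delta_0=\Gamma_0\cap a^{-1}H_Ma$ lies in $a^{-1}H_M(\R)^0a$. Put
$K_1=\ker(\psi)K^p$.

The group $\Delta_0$ fixes $a^{-1}w^*$ and preserves the normal orientation of
$a^{-1}Y_M$, and $\psi$ is trivial on it. By neatness $\Gamma_0\cap Z$ lies in
$H_M$, hence in $\Delta_0$. So $W^*$, twisted by $\psi$, defines a local system
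$\mathcal L$ on the manifold $S_0=\Gamma_0\bs X_M$. Let $C_0\subset S_0$ be the
image of $a^{-1}Y_M$, a closed set. If $\tau_Y$ is the Thom class of $Y_M$, the
locally finite sum
\[ \tau=\sum_{\gamma\in\Gamma_0/\Delta_0}\psi(\gamma)\,
\gamma a^{-1}(\tau_Y\otimes w^*) \]
defines a class in $H^*_{C_0}(S_0,\mathcal L)$, of degree $\dim Y_M$.

Let $j:S_0\to\overline S_0$ be the reductive Borel--Serre compactification
(\cite{GHM}, \cite{BJ}). Its boundary strata correspond to the
$\Gamma_0$-conjugacy classes of proper parabolic $\Q$-subgroups $P'$. The stalk
of $Rj_*\mathcal L$ on the stratum of $P'$ is the cohomology of a nilmanifold,
which is finitely covered by $(\Gamma_0\cap N')\bs N'(\R)$. By strong
approximation for $N'$ and Lemma \ref{character}(2), $\psi$ is non-trivial on
$\Gamma_0\cap N'$. By van Est's theorem, $\Gamma_0\cap N'$ and the kernel of
$\psi$ in it have the same cohomology with coefficients in $W^*$. So the twisted
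cohomology vanishes, and
\[ Rj_*\mathcal L=j_!\mathcal L . \]
We define $\eta$ to be a form representing the image of $\tau$ under
\[ H^*_{C_0}(S_0,\mathcal L)=H^*_{\overline C_0}(\overline S_0,j_!\mathcal L)
\longrightarrow H^*(\overline S_0,j_!\mathcal L)=H_c^*(S_0,\mathcal L). \]
On $X_M$ it is a $W^*$-valued form invariant under $\Gamma_1$.

Let $m\in M(\Q)\cap K_1J(\A_f)$. Over $\Q_p$ write $m=kh$, with $k\in\ker\psi$
and $h\in H_M(\Q_p)$. Let $C_m\subset S_0$ be the image of $mY_M$. We claim that
{\it $\overline C_m$ and $\overline C_0$ have no common boundary point.}

The spaces $mY_M$ and $a^{-1}Y_M$ are fixed by the $\Q$-involutions
\[ \sigma_1=\Int(m\sigma(m)^{-1})\sigma=\Int(k\sigma(k)^{-1})\sigma,
\qquad\sigma_2=\Int(a^{-2})\sigma . \]
Both preserve $K_p$. The involution $\sigma_i$ acts on the compactification for
the group $\Gamma_0\cap\sigma_i\Gamma_0$, and fixes pointwise the closure of the
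image of its fixed space. This compactification maps onto $\overline S_0$.
Suppose that $\overline C_m$ and $\overline C_0$ both meet the stratum of $P'$.
It follows that the $K_p$-conjugacy class of $P'$ is stable under $\sigma_1$ and
$\sigma_2$, and hence under $\Int(a^2)$. Then $K_pa^2$ meets $P'$, contrary to
Lemma \ref{character}(3). This proves the claim.

By the claim, $\overline C_m\cap\overline C_0$ is a compact subset of $S_0$. So
the pullback of $\tau$ to $\Delta\bs mY_M$ has compact support. By restriction to
$\overline C_m$ and excision, it has the same class in compactly supported
cohomology as the pullback of $\eta$. Now let $\gamma\in\Gamma_0$ be such that
$mY_M$ meets $\gamma a^{-1}Y_M$. Lemma \ref{sign} applies to $g=a\gamma^{-1}m$.
It shows that $\per(\eta,m)$ is a finite sum of terms
\[ \psi(\gamma)\,I(a\gamma^{-1}m),\qquad\text{with } I(a\gamma^{-1}m)>0 . \]
Moreover $g\in O$ gives $\gamma^{-1}k\in K_p\cap a^{-1}O$, so that
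$\psi(\gamma)=\psi(k)=1$. All the terms are therefore positive. For $m=1$ the
term $\gamma=1$ occurs. This proves Proposition \ref{positive}. \qed

\section{Passage to the boundary and proof of Theorem \ref{main}}

\subsection{Notation}\label{star}
We return to $G$. We prove the conclusions of Theorem \ref{main} under the
following weaker hypothesis.

\smallskip
$(*)$ {\it There are an elliptic Cartan subspace $\fa$ and a $\Q$-cocharacter
$\lambda$ of $H$, possibly trivial, whose centraliser $M$ in $G$ satisfies
$\fa\subset\fm_\R$. The centraliser of $\fa$ in $M$ is a torus, and it is
anisotropic over $\R$ modulo the centre of $M$.}
\smallskip

The hypotheses of Theorem \ref{main} imply $(*)$. Indeed
$\Lie L=\fa\oplus(\Lie L\cap\fh)$, with $\fa$ central and elliptic, so a maximal
$\R$-split torus $S$ of $L$ lies in $H$. After conjugation by $H(\R)$ it lies in
a maximal $\Q$-split torus of $H$, and is then split over $\Q$. Its centraliser
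in $L$ is a torus because $L$ is quasi-split. A generic cocharacter of $S$ now
satisfies $(*)$.

Assume $(*)$. Let $P=MN$ be the parabolic subgroup such that $\lambda$ has
positive weights on $\fn=\Lie N$. It is stable under $\sigma$, and
$H\cap P=H_MN_H$ is parabolic in $H$, where $N_H=N\cap H$. Let
$\fn_H=\Lie N_H$ and $k=\dim\fn_H$. We now produce the data of section
\ref{notation} for $M$.

For (a), take $x\in\fs_M(\Q)$ close to a generic element of $\fa$. Its
centraliser $T$ is a $\sigma$-stable maximal torus of $M$, anisotropic over $\R$
modulo $Z$. The part of $\Lie Z$ in $\fs$ lies in $\fa$, so $T_-$ is anisotropic
over $\R$ as well.

For (b), take $W=H_k(\fn,V)$. Let $w$ be the class of the cycle $e_H\otimes v$,
where $e_H$ is a rational generator of $\wedge^k\fn_H$. The group $H_M$ acts on
$w$ by $\chi=\det(\Ad|\fn_H)$. Lemma \ref{nil} below shows that $w\neq0$.

For (c), let $\widetilde H$ be the product of the connected centre of $H$ and
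$H^{\rm sc}$, mapped to $H$ by multiplication. Let $J$ be the inverse image of
$H_M$; it is a Levi subgroup of $\widetilde H$. The sum of $\chi$ and the
positive roots of $J$ is the sum of the positive roots of $\widetilde H$. This is
even on all cocharacters, because $H^{\rm sc}$ is simply connected.

\begin{lemma}\label{nil}
The class $w\in H_k(\fn,V)$ is non-zero.
\end{lemma}

\begin{proof}
We work over $\C$. A generic element of $i\fa$ has real eigenvalues, whose signs
give a decomposition $\fg=\fu^-\oplus\fl\oplus\fu$. The involution $\sigma$
exchanges $\fu$ and $\fu^-$, and $\fl=\fa\oplus(\fl\cap\fh)$. Also $\fn$ is
stable under $\fa$ and $\sigma$, and $\fn\cap\fa=0$. It follows that
\[ \fg=\fu\oplus\fa\oplus\fh,\qquad\fn=(\fn\cap\fu)\oplus\fn_H . \]
We may assume that $v$ generates $V$. Then $V=U(\fu)U(\fa)v$. If $v$ were in
$\fu V$ we would have $V=\fu V$, which is impossible as $\fu$ acts nilpotently.
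So there is a $\fu$-invariant $\phi\in V^*$ with $\phi(v)\neq0$.

Let $e'$ generate the top exterior power of the subalgebra $\fn\cap\fu$. Then
$e'\otimes\phi$ is a cycle of $\fn$ with coefficients in $V^*$. As $\fn$ is
unimodular, contraction with a volume form turns it into a cocycle in
$\wedge^k\fn^*\otimes V^*$. The value of this cocycle on $e_H\otimes v$ is a
non-zero multiple of $\phi(v)$, since $e'\wedge e_H\neq0$.
\end{proof}

\subsection{A form supported near the face of $P$}
Let $K_1$, $\Gamma_1$ and $\eta$ be given by Proposition \ref{positive}. Choose a
base point $o\in Y$ whose Cartan involution preserves $M$. We have the
horospherical decompositions
\[ X=N(\R)\times A\times X_M,\qquad Y=N_H(\R)\times A\times Y_M , \]
where $A$ is the identity component of the $\R$-split part of $Z(\R)$. Here we
use that $A\subset H(\R)$. Write $A=A_0\times A_1$, where $A_0$ comes from the
$\Q$-split part of $Z$, and $A_1$ is the common kernel of the rational characters
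of $M$. For $t\geq1$ let $\beta_t$ be the product of an invariant volume form on
$A_1$ and a non-negative bump form on $A_0$, translated by $\lambda(t)$.

The $N(\R)$-invariant $V^*$-valued forms on $N(\R)\times X_M$ make up the tensor
product of the Lie algebra complex $\wedge^*\fn^*\otimes V^*$ with the de Rham
complex of $X_M$. Realise $W^*=H^k(\fn,V^*)$ as an $M$-stable space of cocycles.
Then $\eta$ becomes a closed $V^*$-valued form $\widetilde\eta$ on
$N(\R)\times X_M$. Put
\[ \varphi_t=\beta_t\wedge\widetilde\eta . \]
This is a closed $d$-form on $X$, invariant under $N(\R)\Gamma_1$.

Take $\Gamma$ so small that $\Gamma_P=\Gamma\cap P$ lies in $N(\Q)\Gamma_1$.
Arithmetic subgroups are cocompact in $N(\R)$, and those of $Z$ act cocompactly
on $A_1$. So there is a compact set $\Omega\subset P(\R)$, independent of $t$,
such that $\varphi_t$ is supported in $\Gamma_P\,\Omega\,\lambda(t)\,o$.

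\begin{lemma}\label{sheets}
Let $\Sigma\subset G(\Q)$ be relatively compact in $G(\A_f)$, and let $t$ be
large. If $g\in\Sigma$ and $gY$ meets $\Omega\lambda(t)o$, then the point
$g^{-1}P$ of $G/P$ is fixed by $\sigma$.
\end{lemma}

\begin{proof}
Each $y\in X$ defines a norm $\|\cdot\|_y$ on $\wedge^{\dim\fn}\fg_\R$. The
largest weight $b$ of $\lambda$ on this space occurs only on the line
$\wedge^{\dim\fn}\fn$. Let $e_N$ be a rational generator of that line. Put
$\sigma_g=\Int(g)\sigma\Int(g)^{-1}$. For $g\in\Sigma$ the vectors $\sigma_ge_N$
lie in one lattice.

Let $y\in\Omega\lambda(t)o$. Then $\|e_N\|_y\leq c_1t^{-b}$. A lattice vector $u$
outside the line satisfies $\|u\|_y\geq c_2t^{1-b}$, as one sees from its
non-zero component of lowest weight, which is not changed by $N(\R)$. The
constants $c_1,c_2>0$ depend only on $\Omega$ and the lattice. If $y\in gY$, then
$\sigma_g$ preserves $\|\cdot\|_y$. For $t>c_1/c_2$ this forces $\sigma_ge_N$
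into the line. Hence $\sigma_g(P)=P$.
\end{proof}

\begin{lemma}\label{adelic}
Let $\Gamma$ be small enough. If $\gamma\in\Gamma$ and $\gamma^{-1}P$ is fixed by
$\sigma$, then $\gamma h=nm$ with $h\in H^{\rm sc}(\Q)$, $n\in N(\Q)$ and
$m\in M(\Q)\cap K_1J(\A_f)$.
\end{lemma}

\begin{proof}
The fixed locus of $\sigma$ on $G/P$ is smooth, and its tangent space at the base
point is the image of $\fh$. So the closed orbit $\mathcal F=H/(H\cap P)$ is one
of its connected components. If $\Gamma$ is small, then $\gamma^{-1}P$ is
adelically close to the base point, and hence lies in $\mathcal F(\Q)$. The group
$H^{\rm sc}(\Q)$ is transitive on $\mathcal F(\Q)$. So $\gamma^{-1}P=hP$ for some
$h\in H^{\rm sc}(\Q)$, and $\gamma h=nm\in P(\Q)$.

The orbit map $H^{\rm sc}(\A_f)\to\mathcal F(\A_f)$ is open. Therefore $h=h'h''$,
where $h'$ is as close to $1$ as we please, and $h''$ is an adelic point of the
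parabolic subgroup of $H^{\rm sc}$ over $H\cap P$. Then $\gamma h'$ lies in
$P(\A_f)$ and is close to $1$, so it projects into $K_1$. The element $h''$
projects into the image of $J(\A_f)$.
\end{proof}

\subsection{Part (1) of Theorem \ref{main}}
Fix $\Gamma$ as in Lemma \ref{adelic}, and take $t$ large. The sum of the
translates of $\varphi_t$ over $\Gamma_P\bs\Gamma$ is a closed form on
$S(\Gamma)$ with compact support. By unfolding, its period over $(S_H(\Gamma),v)$
is
\begin{equation}\label{unfold}
\sum_{\gamma\in\Gamma_P\bs\Gamma/\Gamma\cap H}\ \
\int_{(\Gamma_P\cap\gamma H\gamma^{-1})\bs\gamma Y}
\langle\gamma v,\varphi_t\rangle .
\end{equation}
By Lemmas \ref{sheets} and \ref{adelic}, a term vanishes unless $\gamma h=nm$ as
in Lemma \ref{adelic}. Since $H^{\rm sc}(\R)$ is connected, $h$ preserves the
orientation of $Y$. So $\gamma v=nmv$, and as an oriented manifold
\[ \gamma Y=nmY=\bigl(n\,mN_H(\R)m^{-1}\bigr)\times A\times mY_M . \]
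Integrate first along the fibres over $mY_M$. This evaluates the cocycle part of
$\widetilde\eta$ on $m(e_H\otimes v)$, and multiplies by a positive volume. Thus,
up to one sign common to all $\gamma$, the term is a positive multiple of
$\per(\eta,m)$. By Proposition \ref{positive} these periods are non-negative, and
the one for $\gamma=1$ is positive. Hence \eqref{unfold} is non-zero, and so is
$[S_H(\Gamma),v]$.

If $\Gamma'\subset\Gamma$, then $S_H(\Gamma')$ pushes forward to a positive
multiple of $S_H(\Gamma)$. So the Hecke module of $[S_H(\Gamma'),v]$ contains
$[S_H(\Gamma),v]$. This proves (1). It also shows that (2) need only be proved
for one $\Gamma$. \qed

\subsection{Part (2) of Theorem \ref{main}}
By strong approximation, the action of $G(\Q)$ on the Hecke module extends to a
smooth action of $G(\A_f)$. This group has no proper open normal subgroup,
because $G$ is simply connected and isotropic (see \cite{PR}, Chapter 7). So if
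the Hecke module of $\xi=[S_H(\Gamma),v]$ is finite dimensional, then $\xi$ is
fixed by $G(\Q)$. We show that it is not.

Suppose that $P=G$. Then $\xi$ pairs non-trivially with $\eta$. The class $\eta$
transforms under $\Gamma_0$ by the character $\psi^{-1}$. This character is
non-trivial, by Lemma \ref{character}(2), since $G$ has a proper parabolic
$\Q$-subgroup. So $\xi$ is not fixed by $\Gamma_0$.

Suppose that $P\neq G$. If $\sigma$ fixed all of $G/P$, then $\fh$ would contain
the nilradical opposite to $\fn$, and by duality $\fn$ itself. These two generate
$\fg$, so this is impossible. Choose $g\in G(\Q)$ such that $gP$ is not fixed by
$\sigma$. Take $\Gamma$ so small that no point of $\Gamma gP$ is fixed by
$\sigma$. The class $g^{-1}\xi$ is represented by the spaces $g^{-1}\gamma Y$,
with $\gamma\in\Gamma$. By Lemma \ref{sheets}, applied to
$\Sigma=\Gamma_Pg^{-1}\Gamma$, none of them meets the support of $\varphi_t$ when
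$t$ is large. So on a finite covering of $\Gamma_P\bs X$ the class $g^{-1}\xi$
pairs to zero with $\varphi_t$, whereas $\xi$ does not, by \eqref{unfold}. Hence
$g^{-1}\xi\neq\xi$. \qed

\section{Applications}

\subsection{Proof of Corollary \ref{cusp}}
Here $(*)$ holds with $\lambda=1$ and $M=G$. The class $\eta$ of section
\ref{proofpositive} has a non-zero period, and lies in
$H^d_c(S_0,\mathcal L)=H^d(S_0,\mathcal L)$. By Franke's theorem \cite{Fr}, this
group is computed by automorphic forms which transform under $\Gamma_0$ by
$\psi^{\pm1}$. All their constant terms vanish, because $\psi$ is non-trivial on
every $\Gamma_0\cap N'$. So $\eta$ is represented by a cusp form. Rapidly
decreasing forms compute the cohomology with compact support \cite{Bo}, so this
cusp form has the same period as $\eta$. \qed

\subsection{Proof of Theorem \ref{split}}
The pair is obtained by base change from a split pair over $\Q$, which we
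consider first. Let $T_0$ be the split maximal torus. It lies in $H$, and $\fs$
is a sum of root spaces. Consider the real form of $\fg_\C$ which has $\sigma$ as
a Cartan involution. The theorem of Kostant and Sugiura \cite{Su}, applied to
this form, gives strongly orthogonal roots $\beta_1,\dots,\beta_n$ occurring in
$\fs$ such that the vectors $X_{\beta_i}+X_{-\beta_i}$ span a Cartan subspace of
$\fs_\C$.

Conjugating by $T_0(\C)$, we may replace these vectors by
$X_{\beta_i}-X_{-\beta_i}$, where now $X_{\pm\beta_i}$ belong to a rational
$\mathfrak{sl}_2$-triple of the split form. Their real span $\fa$ is an elliptic
Cartan subspace. Let $S\subset T_0$ be the identity component of the common
kernel of the $\beta_i$. It centralises $\fa$, and $\fa\oplus\Lie S$ is a Cartan
subalgebra, by a count of dimensions. So a generic cocharacter $\lambda$ of $S$
satisfies $(*)$.

Over a totally real field we take the same $\lambda$, and one copy of $\fa$ at
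each real place. Condition $(*)$ still holds, and the theorem follows from
section 3. \qed

\subsection{Example}
For $Sp_{2a}\times Sp_{2b}\subset Sp_{2a+2b}$ with $a\geq b$, the group $L$ is
$U(1,1)^b\times Sp_{2a-2b}$, and $M=GL_2^{\,b}\times GL_1^{\,a-b}$. The symbol is
detected on a face of the boundary by a product of classical modular symbols with
coefficients. At the other extreme are the pairs with $n$ equal to the rank of
$G$, such as $GL_g\subset Sp_{2g}$, $A_7\subset E_7$ and $D_8\subset E_8$. For
these $M=G$, and Corollary \ref{cusp} applies.

\subsection{Proof of Theorem \ref{galois}}
Here $\sigma$ is induced by the conjugation of $E/F$, and $\fs_\R=i\fh_\R$. Let
$T_0$ be a split maximal torus of $H$. Then $\fa=i\Lie T_0(F\otimes\R)$ is an
elliptic Cartan subspace, with centraliser $R_{E/\Q}T_0$. This torus is also the
centraliser of a regular cocharacter $\lambda$ of $T_0$. So $(*)$ holds. \qed

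\section{The Unitary and Orthogonal Groups}

\subsection{Parts (1) and (2) of Theorem \ref{classical}}
Write the underlying space as $V_1\oplus V_2$, with $V_i$ of signature
$(p_i,q_i)$. Match the basis vectors of $V_2$ with distinct basis vectors of
$V_1$ of the same signs. This gives $p_2+q_2$ mutually orthogonal definite
planes. The infinitesimal rotations of these planes span an elliptic Cartan
subspace. Up to isogeny its centraliser is the product of a torus and
$SU(p_1-p_2,q_1-q_2)$, or $SO(p_1-p_2,q_1-q_2)$. This group is quasi-split when
$\delta\leq1$, respectively $\delta\leq2$. The forms on $V_1$ and $V_2$ have the
same Witt index over $\Q$ as over $\R$. So Theorem \ref{main} applies. \qed

\subsection{Part (3) of Theorem \ref{classical}}
Realise $G$ by the skew-Hermitian form which extends a rational symplectic form,
and let $\sigma$ be the conjugation. Split the symplectic space into $g$
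hyperbolic planes. Let $\fa$ consist of the operators of trace zero which are
imaginary scalars on each plane. Its centraliser is $S(U(1,1)^g)$, with Lie
algebra $\fa\oplus\mathfrak{sl}_2(\R)^g$. So $\fa$ is an elliptic Cartan subspace
with quasi-split centraliser. As $H$ is split, Theorem \ref{main} applies. \qed

\subsection{Part (4) of Theorem \ref{classical}}
The case $2r=q$ is contained in part (1). Let $2r>q$, and choose $\fa$ as in that
part. The unmatched basis vectors of $V_1$ span a space containing a rational
hyperbolic plane. Let $\lambda$ be a non-trivial cocharacter of the split torus
of this plane. Then $\fa\subset\fm_\R$, the $\R$-split part of $Z$ lies in $H$,
and $X_M$ is a point. The centraliser of $\fa$ in $M$ need not be a torus.
However, section 3 used that assumption only to obtain Proposition \ref{positive},
and here we can prove the proposition directly.

Take for $\eta$ a vector $w^*$ with $\langle w,w^*\rangle=1$. Let
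$m\in M(\Q)\cap K_1J(\A_f)$, with $K_1$ small. Step 1 of Lemma \ref{sign}, with
$a=1$, shows that $m\in H_M$. Lemma \ref{real}, applied to $J\to H_M$, shows that
$m$ comes from $J(\R)\subset\widetilde H(\R)$. The group $\widetilde H(\R)$ is
the product of a central group and a connected one, so it preserves the
orientation of $Y=N_H(\R)\times A$. Hence $\chi(m)>0$, and
$\per(\eta,m)=\langle mw,w^*\rangle=\chi(m)$ is positive. The rest of section 3
applies without change. \qed

\end{document}
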